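\documentclass[a4paper,oneside,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Incr}{\textsc{Incremental Unit Interval Recoloring}}
\newcommand{\Repair}{\textsc{Layout Repair}}
\newcommand{\Patch}{\textsc{Patch}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\title[Recoloring Unit Interval Graphs: a Short Proof]{Recoloring Unit Interval Graphs: a Short Proof of a Logarithmic Recourse Budget}
\author{Claude}
\date{Autonomous unpublished manuscript}

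\begin{document}

\begin{abstract}
Suppose that $n$ unit intervals forming a $k$-colorable graph arrive one by one, and that a proper $k$-coloring is required after every arrival. Bosek and Zych-Pawlewicz proved that this can be done with $\cO(k^7\log n)$ amortized recolorings per arrival. We give a self-contained proof of about one page, which also lowers the bound to $\cO(k\log n)$. The algorithm writes the intervals in sorted order, leaves some positions blank, and colors each interval by its position modulo $k$. The analysis consists of one replacement lemma and a harmonic sum.

As a byproduct, a set of unit circular arcs of load $L$ is $L$-colorable whenever $L-1$ unit arcs can be added to it without raising the load. This confirms a conjecture of the same authors.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Graph coloring is a standard test of how much an algorithm loses by not knowing its whole input. A \emph{proper $k$-coloring} gives each vertex one of $k$ colors so that adjacent vertices get different ones. For unit interval graphs the offline problem is easy: sort the intervals and use the colors in rotation. If the intervals arrive one by one and no color may ever change, then $2k-1$ colors are enough for a $k$-colorable instance~\cite{CS}, but $\lfloor 3k/2\rfloor$ colors can be forced~\cite{EL}. To stay with $k$ colors an algorithm must therefore recolor old intervals. The number of recolorings it spends per update is its \emph{recourse budget}.

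Trade-offs between colors and recourse were studied for general graphs by Barba et al.~\cite{Barba}, and for interval graphs by Bosek et al.~\cite{SWAT}. For unit intervals, the latter paper maintains $k+1$ colors with budget $\cO(k^2)$ and shows that $k$ colors may require budget $\Omega(\log n)$ over $n$ insertions. Bosek and Zych-Pawlewicz~\cite{BZ} then matched the dependence on $n$: they maintain a $k$-coloring under insertions with amortized budget $\cO(k^7\log n)$. To our knowledge theirs is the only earlier proof of a logarithmic bound. It has three parts:
\begin{itemize}
\item a color completion lemma, which runs insertion sort on a permutation of the colors and needs room for $k^2-1$ additional disjoint intervals;
\item a potential function analysis of a merging game, called the Frogs game;
\item a simulation of the algorithm in that game, governed by five invariants on the spans of the maximum cliques.
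\end{itemize}

In this paper we prove their theorem without these parts, and with the better budget $\cO(k\log n)$. Two changes are responsible. First, we only use colorings in which the colors come in rotation, with occasional skips. An insertion then puts its left and right sides out of step by a residue modulo $k$, rather than by an arbitrary permutation, and $k-1$ skips are enough to correct any residue. Second, we do not track how the instance evolves. We cut the \emph{final} sorted instance into blocks of length $d$ and observe that in each block only the last $k-1$ arrivals can cost more than $d+2k$. Summing over $d$ finishes the proof.

Several ingredients are borrowed. Coloring modulo $k$ is folklore. Padding an instance to a multiple of $k$, and using intervals that have not yet arrived as evidence of free room, are both ideas of~\cite{BZ}. A sorted array with gaps that is repaired locally is familiar from the sparse tables of Itai, Konheim and Rodeh~\cite{IKR}, and the logarithm arises much as it does for the greedy online Steiner tree~\cite{IW}. No result of these papers is used in our proofs.

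Padding also yields a statement on unit circular arcs. Their \emph{load} $L$ is the largest number of arcs through one point. It is shown in~\cite{BZ} that $L$ colors suffice if $L^2-1$ disjoint unit arcs can be added without raising the load, and Section~6 of the arXiv version conjectures that $L+1$ such arcs are enough. We note that $L-1$ arcs are enough, by the classical cyclic coloring of proper circular arcs (see Orlin, Bonuccelli and Bovet~\cite{OBB}).

Section~\ref{sec:prelims} fixes the notation and ends with the statements of two problems. Section~\ref{sec:repair} treats the first, \Repair{}, which concerns a single insertion. Section~\ref{sec:main} uses it to solve the second, \Incr{}, which is the main result. Section~\ref{sec:arcs} deals with circular arcs.

\section{Preliminaries}\label{sec:prelims}

A \emph{unit interval} is a set $[x,x+1)$ with $x\in\mathbb{R}$. We view a multiset of unit intervals as a graph in which two members are adjacent when they intersect. The linear order $\sqsubset$ sorts intervals by their left ends, with ties broken by arrival time, so an insertion never changes the relative order of older intervals. We write $[n]=\{1,\ldots,n\}$, and our $k$ colors are the residues modulo $k$.

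The following folklore fact is all the geometry that we need.

\begin{observation}\label{obs:close}
Let $J_1\sqsubset\ldots\sqsubset J_m$ be unit intervals such that no point lies in more than $k$ of them, as is the case when they are $k$-colorable. If $J_p$ and $J_q$ intersect, then $|p-q|<k$.
\end{observation}

\begin{proof}
Say $p<q$. The left end of $J_q$ lies in $J_p$, and hence in each of $J_p,J_{p+1},\ldots,J_q$. Thus $q-p+1\leq k$.
\end{proof}

Fix $k$. A \emph{layout} of a multiset $\cI$ of unit intervals is a finite word such that
\begin{enumerate}
\item its letters are the members of $\cI$, each occurring once and in the order $\sqsubset$, together with any number of \emph{blanks};
\item the positions of any two intersecting intervals differ by less than $k$.
\end{enumerate}
The length $|w|$ of a word $w$ counts both intervals and blanks. A layout colors every interval by its position modulo $k$. By condition~(2), \emph{this coloring is proper}. By Observation~\ref{obs:close}, the sorted list of a $k$-colorable multiset, with no blanks, is a layout.

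We can now state the two problems.

\subsection*{\Repair{} problem}
The input is a layout $w$ of $\cI$ and a new interval $I$ such that $\cI\cup\{I\}$ is $k$-colorable. A \emph{patch} consists of a factorization $w=PMS$ into three possibly empty words, and a word $M'$ with fewer than $k$ blanks, such that
\[
PM'S \text{ is a layout of } \cI\cup\{I\} \qquad\text{and}\qquad |M'|\equiv|M| \pmod k .
\]
The \emph{size} of the patch is the number of intervals in $M$. Replacing $M$ by $M'$ leaves $P$ in place and moves $S$ by a multiple of $k$, so the number of recolored intervals is at most the size. A patch always exists: take $M=w$, and let $M'$ be the sorted list of $\cI\cup\{I\}$ followed by the number of blanks that the congruence requires. The task is to find a patch of small size.

\subsection*{\Incr{} problem}
This is the problem of~\cite{BZ}. The algorithm knows $k$ and receives unit intervals $I_1,\ldots,I_n$, one per step, which together are $k$-colorable. In step $j$ it has to output a proper $k$-coloring of $\cI_j=\{I_1,\ldots,I_j\}$ without seeing the later intervals. Its \emph{total recourse budget} is the number of color changes over all steps, and its \emph{amortized} budget is the total divided by $n$.

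\section{Layout Repair problem}\label{sec:repair}

In this section we show that a small patch exists whenever $k-1$ further intervals could be inserted near the new one. These intervals tell us where it is safe to put blanks.

\begin{lemma}\label{lem:repair}
Let $w$ be a layout of $\cI$, let $I$ be a new interval, and let $\cJ=\{J_1\sqsubset\ldots\sqsubset J_n\}$ be a $k$-colorable multiset of unit intervals containing $\cI\cup\{I\}$. Call the remaining members of $\cJ$ \emph{future} intervals. If a block $\cB=\{J_a,J_{a+1},\ldots,J_b\}$ contains $I$ and at least $k-1$ future intervals, then there is a patch of size at most $|\cB|+2k$.
\end{lemma}

\begin{proof}
Call $J_i$ \emph{left} if $i<a-k$, \emph{right} if $i>b+k$, and \emph{middle} otherwise. Factor $w=PMS$ so that $P$, $M$ and $S$ contain the left, the middle and the right intervals of $\cI$, respectively. Blanks at the two borders may go to either side. Then $M$ contains at most $|\cB|+2k$ intervals.

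Let $m$ be the number of middle intervals in $\cI\cup\{I\}$, and choose $t\in\{0,\ldots,k-1\}$ with $m+t\equiv|M| \pmod k$. To form $M'$, list all middle intervals of $\cJ$ in order, turn $t$ of the future intervals of $\cB$ into blanks, and erase all other future intervals. Then $|M'|=m+t$, and $PM'S$ lists $\cI\cup\{I\}$ in the order $\sqsubset$.

It remains to check condition~(2). Let $J_p,J_q\in\cI\cup\{I\}$ intersect, where $p<q$. By Observation~\ref{obs:close} applied to $\cJ$, we have $q-p<k$. There are three cases.
\begin{itemize}
\item \emph{Both intervals are middle.} Their positions differed by $q-p$ in the list from which $M'$ was formed, and erasing letters does not increase this difference.
\item \emph{$J_p$ is left.} Then $q<a$. The interval $I$ and all blanks of $M'$ come from $\cB$, so they stand after $J_q$. Hence the prefix of $PM'S$ ending at $J_q$ is the prefix of $w$ ending at $J_q$, possibly with some blanks erased. The two positions differed by less than $k$ in $w$, so they still do.
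\item \emph{$J_q$ is right.} Then $p>b$, and the same argument applies to the suffixes starting at $J_p$.\qedhere
\end{itemize}
\end{proof}

\section{Unit interval recoloring problem}\label{sec:main}

We now prove the main result. It implies the total budget $\cO(k^7n\log n)$ of~\cite{BZ}.

\begin{theorem}\label{thm:main}
The \Incr{} problem has a deterministic algorithm whose total recourse budget is at most $kn(\ln n+4)$.
\end{theorem}

\begin{proof}
We describe the algorithm first and then count its recolorings.

\medskip\noindent\textbf{The \Patch{} algorithm.}
Keep a layout of the current instance, initially the empty word. When $I_j$ arrives, apply a patch of minimum size and output the coloring of the resulting layout.

This rule depends only on $k$, the current layout and $I_j$. Future intervals appear only in the analysis.

\medskip\noindent\textbf{Analysis.}
Let $s_j$ be the size of the patch applied in step $j$. This step recolors at most $s_j$ intervals, and $s_j<n$.

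\begin{claim}\label{clm:count}
For every $d\in[n]$, at most $(k-1)\lceil n/d\rceil$ steps $j$ have $s_j>2k+d$.
\end{claim}

To see this, sort the final instance $\cI_n$ and cut it into $\lceil n/d\rceil$ blocks of at most $d$ consecutive intervals. Suppose that $I_j$ is not among the last $k-1$ intervals of its block to arrive. Then in step $j$ this block contains at least $k-1$ future intervals. Lemma~\ref{lem:repair}, with $\cI=\cI_{j-1}$, $I=I_j$ and $\cJ=\cI_n$, provides a patch of size at most $d+2k$, so $s_j\leq 2k+d$ by minimality. This leaves at most $k-1$ exceptional steps per block, which proves the claim.

Since $s_j<n$, we have $s_j\leq 2k+1+|\{d\in[n]: s_j>2k+d\}|$. Summing over $j$ and using Claim~\ref{clm:count}, we obtain
\[
\sum_{j=1}^n s_j\;\leq\;(2k+1)n+(k-1)\sum_{d=1}^n\Big(\frac nd+1\Big)\;\leq\;(2k+1)n+(k-1)n(\ln n+2).
\]
The right-hand side is at most $kn(\ln n+4)-n$. So the bound holds even if the first coloring of each interval is counted as a change.
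\end{proof}

Theorem~\ref{thm:main} is only about recourse, but the \Patch{} algorithm also runs in time polynomial in $n$ and $k$. Each step adds one interval and fewer than $k$ blanks, so the layout has length at most $kn$, and we can try all its factorizations $PMS$. A factorization determines the intervals of $M'$ and, through the congruence, the length of $M'$. The only unknowns are the positions of these intervals. They must lie in $\{|P|+1,\ldots,|P|+|M'|\}$, respect the order $\sqsubset$ and satisfy condition~(2). This is a system of integer difference constraints, which the Bellman--Ford algorithm solves.

As in~\cite{BZ}, not knowing $k$ costs one more factor of $k$.

\begin{corollary}
Without knowing $k$, one can keep an optimal coloring of every $\cI_j$ with total recourse budget $\cO(k^2n\log n)$.
\end{corollary}

\begin{proof}
Run \Patch{} with its parameter equal to the current clique number. Whenever that number grows, restart from the sorted list with no blanks, which is a layout by Observation~\ref{obs:close}. This gives at most $k$ phases, and each restart costs at most $n$. The analysis above does not depend on the initial layout, so it applies to each phase, with the instance at the end of the phase as the final one. Hence each phase costs at most $n+kn(\ln n+4)$.
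\end{proof}

For fixed $k$, Theorem~\ref{thm:main} has the same order as the lower bound of~\cite{SWAT}. We do not know whether the product $k\log n$ is necessary when $k$ grows.

\section{Unit circular arcs}\label{sec:arcs}

Finally we turn to a circle $\mathbb{R}/\lambda\mathbb{Z}$ of circumference $\lambda>1$. A \emph{unit arc} is the image of a unit interval on this circle. The next theorem implies the conjecture of~\cite{BZ} quoted in Section~\ref{sec:intro}. The added arcs need not be disjoint.

\begin{theorem}\label{thm:arcs}
Let $\cA$ be a finite multiset of unit arcs. If $L-1$ unit arcs can be added to $\cA$ so that the resulting load is at most $L$, then $\cA$ is $L$-colorable.
\end{theorem}

\begin{proof}
Add just enough of these arcs to make the total number $N$ of arcs divisible by $L$. Let $x_1\leq\ldots\leq x_N$ be their starting points, taken in $[0,\lambda)$, and color the $i$-th arc with $i$ modulo $L$.

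Extend the sequence to all $i\in\mathbb{Z}$ by $x_{i+N}=x_i+\lambda$, and let $J_i=[x_i,x_i+1)$. No point of the line lies in more than $L$ of these intervals. Since $L$ divides $N$, the image of $J_i$ has color $i$ modulo $L$ for every $i\in\mathbb{Z}$. Two intersecting arcs are the images of two intersecting intervals $J_p$ and $J_q$ with $p\neq q$. Observation~\ref{obs:close} gives $|p-q|<L$, so their colors differ.
\end{proof}

\end{document}
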